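\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\operatorname{\mathbb E}}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\detp}{\operatorname{det}'}
\newcommand{\dto}{\overset{\mathrm d}{\longrightarrow}}
\newcommand{\hA}{\widehat A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title{On the number of perfect matchings\\ and Hamilton cycles in random lifts}
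\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a multigraph $G$, and let $X_G$ count the perfect matchings of a random $n$-lift of $G$. Greenhill, Janson and Ruci\'nski found the limiting distribution of $X_G/\E X_G$ for two cubic multigraphs, and conjectured its form for all connected regular $G$ of degree at least three.

We prove their conjecture and determine the asymptotic distribution of $X_G$ for every $G$, regular or not. The main tool is an entropy inequality which controls all moments at once, and which applies to factors with other prescribed degrees as well.

We then find the limiting distribution of the number of Hamilton cycles for a class of base graphs that includes the regular ones. This leads to answers to two questions of Linial. A random lift of any connected loopless $d$-regular multigraph with $d\ge3$ is asymptotically almost surely hamiltonian. However, there is a simple graph whose random lift is hamiltonian with probability bounded away from both $0$ and $1$.
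\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a fixed multigraph, in which loops are permitted. The \emph{random $n$-lift} $L_n(G)$ has vertex set $V\times[n]$. For each edge $e=uv$ we take an independent, uniformly random permutation $\pi_e$ of $[n]$, and join $(u,i)$ to $(v,\pi_e(i))$ for all $i$. These $n$ edges are said to lie \emph{above} $e$. Limits are taken as $n\to\infty$, and a.a.s.\ means with probability tending to $1$.

The model goes back to Amit and Linial~\cite{AL}. Linial and Rozenman~\cite{LR} determined when $L_n(G)$ a.a.s.\ has a perfect matching. Greenhill, Janson and Ruci\'nski~\cite{GJR} studied the number $X_G$ of perfect matchings. For connected loopless $d$-regular $G$ with $d\ge3$, they found $\E X_G$ asymptotically and conjectured that
\begin{equation}\label{conj}
\frac{X_G}{\E X_G}\dto\prod_{j}(1+\delta_j)^{Z_j^\infty}e^{-\lambda_j\delta_j},
\qquad \delta_j=\Bigl(\frac{-1}{d-1}\Bigr)^j .
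\end{equation}
Here $2j\lambda_j$ is the number of non-backtracking closed walks of length $j$ in $G$, and the $Z_j^\infty$ are independent Poisson variables with means $\lambda_j$. They proved \eqref{conj} for $K_4$ and for the triple edge $K_2^3$. The general case needs the second moment, which involves a maximisation that they could carry out only for $d=3$, and a determinant that they could evaluate only one graph at a time. Lelarge~\cite{Lel} later found the exponential growth rate of $X_G$ for bipartite $G$, and an upper bound on it in general. For uniformly random regular graphs, where the second moment reduces to a sum in one variable, Adler and Haber~\cite{AH} have recently proved the analogous limit law for $k$-factors.

In this paper we prove \eqref{conj} (Corollary~\ref{Creg}) and remove the regularity assumption. Suppose that $G$ is connected, has minimum degree at least three, and has a fractional perfect matching that is positive on every edge. We show that the function
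\begin{equation}\label{phi1}
\phi(x)=\sum_{e\in E}\bigl((1-x_e)\ln(1-x_e)-x_e\ln x_e\bigr)
\end{equation}
has a unique maximum point $x$ among the fractional perfect matchings. The limit law then has the same shape as \eqref{conj}, with one factor for each non-backtracking closed walk $c$ and with $\delta_c=\prod_{e\in c}\bigl(-x_e/(1-x_e)\bigr)$. We also obtain a closed asymptotic formula for every moment. These results are Theorems~\ref{Tmom} and~\ref{Tmain}, which are proved for factors with prescribed degrees. Theorem~\ref{Tall} reduces an arbitrary $G$ to this case and to single edges and cycles, which are elementary.

As in~\cite{GJR}, we use the small subgraph conditioning method of Robinson and Wormald~\cite{RW}. The maximisation is settled by an entropy inequality, stated and proved in Section~\ref{Snot}. In Section~\ref{Smom} we compute the moments in coordinates which split the Gaussian integral into factors, each given by the determinant of a weighted non-backtracking matrix. Short cycles are treated in Section~\ref{Scyc}.

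Section~\ref{Sham} concerns Hamilton cycles. Linial asked (see~\cite[Problems 1 and 2]{LWW}) whether hamiltonicity of $L_n(G)$ obeys a zero--one law for each $G$, and whether $L_n(G)$ is a.a.s.\ hamiltonian for every connected $d$-regular $G$ with $d\ge3$. The second statement is also conjectured in~\cite{GJR}, where small subgraph conditioning is proposed as an approach and the case $G=K_4$ is singled out. Burgin, Chebolu, Cooper and Frieze~\cite{BCCF} proved it for large complete and complete bipartite graphs. \L uczak, Witkowski and Witkowski~\cite{LWW} proved a.a.s.\ hamiltonicity when $G$ has minimum degree at least five and contains two edge-disjoint Hamilton cycles with non-bipartite union.

We answer the second question affirmatively (Corollary~\ref{Cham}) and the first negatively (Theorem~\ref{T01}). Both answers come from a limit law for the number of Hamilton cycles (Theorem~\ref{Tham}). This rests on an estimate for the probability that a random $2$-factor is connected, whose proof is postponed to Section~\ref{Sseg}. We do not characterise all base graphs whose lifts are a.a.s.\ hamiltonian.

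\begin{remark}
The function \eqref{phi1} is known as the Bethe entropy. Its concavity is due to Vontobel~\cite{Von}; see~\cite{CGS} for non-bipartite graphs. For one factor and with the constant $2$, our entropy inequality also follows from entropic independence~\cite{AJKPV}, and we pass to several factors by the usual chain rule argument. Watanabe and Fukumizu~\cite{WF} related the Hessian of the Bethe entropy to non-backtracking determinants. Mori and Tanaka~\cite{MT} used this relation for first moments of partition functions on random lifts, in the non-singular case.
\end{remark}

\section{Notation, terminology and an entropy inequality}\label{Snot}

We regard an edge $e$ as a pair of half-edges $h,\bar h$. Let $\cH$ be the set of half-edges, $\partial v$ the set of those at $v$, and $d(v)=|\partial v|$. For $x\in\R^E$ write $x_h=x_{\bar h}=x_e$ and $x_{\partial v}=(x_h)_{h\in\partial v}$. The incidence matrix $\hA$ is given by $(\hA x)_v=\sum_{h\in\partial v}x_h$, and $J$ is the permutation matrix of $h\mapsto\bar h$.

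Entrywise products and powers of matrices are written $K\circ K'$ and $K^{\circ j}$. The product of the non-zero eigenvalues of $K$ is $\detp K$, and $\prec$ is the positive definite order. We write $\KL$ for relative entropy and $H(t)=-t\ln t-(1-t)\ln(1-t)$.

Let $f:V\to\Z$. An \emph{$f$-factor} of a lift is a set of edges in which every vertex $(v,i)$ has degree $f(v)$. Let $X$ be the number of $f$-factors of $L_n(G)$, so that $X=X_G$ when $f\equiv1$. A \emph{fractional $f$-factor} of $G$ is a vector $x\in[0,1]^E$ with $\hA x=f$. We call $(G,f)$ \emph{flexible} if $G$ is connected, has minimum degree at least three, and has a fractional $f$-factor in $(0,1)^E$. This forces $1\le f(v)\le d(v)-1$. \emph{We assume that $(G,f)$ is flexible unless we say otherwise.}

If $G$ is non-bipartite, the lattice $\hA\Z^E$ consists of the integer vectors with even sum. If $G$ is bipartite, it consists of the integer vectors with equal sums on the two sides. Hence $nf\in\hA\Z^E$ exactly when $n\sum_vf(v)$ is even. We consider only such $n$, as $X=0$ for the others.

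Let $S_v$ be the set of $\sigma\in\{0,1\}^{\partial v}$ with $\sum_h\sigma_h=f(v)$. Its convex hull is
\[
\Delta_v=\Bigl\{y\in[0,1]^{\partial v}:\sum_hy_h=f(v)\Bigr\}.
\]
For $y\in\Delta_v$, let $s_v(y)$ be the largest entropy of a law on $S_v$ with mean $y$, and put
\[
\phi_v(y)=s_v(y)-\tfrac12\sum_{h\in\partial v}H(y_h),\qquad
\phi(x)=\sum_{v}\phi_v(x_{\partial v}).
\]
For $f\equiv1$ this agrees with \eqref{phi1}.

We recall some standard facts on exponential families. The function $s_v$ is concave and continuous on $\Delta_v$. If $y\in(0,1)^{\partial v}$, then the maximising law has the form $\mu(\sigma)=\zeta^{-1}e^{\langle\theta,\sigma\rangle}$, where $\theta$ is unique up to adding a constant to all coordinates. If $\Sigma$ is the covariance matrix of $\mu$, then $dy=\Sigma\,d\theta$ and $ds_v=-\langle\theta,dy\rangle$. Let $D$ be the diagonal part of $\Sigma$, and let $C=D^{-1/2}\Sigma D^{-1/2}$.

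\begin{lemma}\label{Lconc}
Let $y\in\Delta_v\cap(0,1)^{\partial v}$. Then the off-diagonal entries of $C$ lie in $(-1,0)$, the matrix $I-D^{-1}\Sigma$ is stochastic, and $C\prec2I$. The Hessian of $\phi_v$ at $y$ is negative definite on the tangent space of $\Delta_v$.
\end{lemma}

\begin{proof}
Fix $h\ne h'$, and let $e_j$ be the $j$th elementary symmetric polynomial in the other $d(v)-2$ weights $e^{\theta_{h''}}$. By Newton's inequalities,
\[
\Sigma_{hh'}=\zeta^{-2}e^{\theta_h+\theta_{h'}}\bigl(e_{f(v)-2}\,e_{f(v)}-e_{f(v)-1}^2\bigr)<0 .
\]
The rows of $\Sigma$ sum to zero, so $I-D^{-1}\Sigma$ is stochastic. As $d(v)\ge3$, we have $|\Sigma_{hh'}|<\min(D_{hh},D_{h'h'})$, and
\[
u^T(2D-\Sigma)u=\sum_{\{h,h'\}}|\Sigma_{hh'}|(u_h+u_{h'})^2>0\qquad(u\ne0).
\]
Every non-zero tangent vector has the form $\Sigma u$. With $w=D^{1/2}u$, the second derivative of $\phi_v$ in this direction is
\[
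-u^T\Sigma u+\tfrac12u^T\Sigma D^{-1}\Sigma u=-w^T(C-\tfrac12C^2)w .
\]
This is negative, because $Cw\ne0$ and the eigenvalues of $C$ lie in $[0,2)$.
\end{proof}

\begin{lemma}\label{Lmax}
The function $\phi$ has a unique maximum point $x$ among the fractional $f$-factors, and $x\in(0,1)^E$. The parameters $\theta$ belonging to the points $x_{\partial v}$ can be chosen so that, for each edge $e=\{h,\bar h\}$,
\begin{equation}\label{fixed}
\theta_h+\theta_{\bar h}=\ln\frac{x_e}{1-x_e}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{Lconc}, $\phi_v$ is concave on $\Delta_v$ and strictly concave on its relative interior. It vanishes on $S_v$, so it is positive on the relative interior. Let $x^\circ\in(0,1)^E$ be a fractional $f$-factor, and let $x$ be a maximum point. Then $\phi(x)\ge\phi(x^\circ)>0$, so $x$ is not an integer vector.

Suppose that $x\notin(0,1)^E$. By connectivity there is a vertex $v$ for which $T=\{h\in\partial v:x_h\in\{0,1\}\}$ is neither empty nor all of $\partial v$. Put $u=x^\circ-x$ and $U=\sum_{h\in T}|u_h|>0$. The coordinates of $x_{\partial v}$ outside $T$ sum to an integer strictly between $0$ and $|\partial v\setminus T|$. So for each $h\in T$ there is $\sigma^h\in S_v$ that differs from $x$ at $h$ and agrees with it on $T\setminus\{h\}$. For small $\eps>0$ write
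\[
(x+\eps u)_{\partial v}=\sum_{h\in T}\eps|u_h|\,\sigma^h+(1-\eps U)\,y^\eps .
\]
Then $y^\eps$ agrees with $x$ on $T$, and $y^\eps=x_{\partial v}+O(\eps)$. A concave function is locally Lipschitz on the relative interior of a face, so $s_v(y^\eps)=s_v(x_{\partial v})+O(\eps)$. The corresponding mixture of laws with disjoint supports shows that
\[
s_v\bigl((x+\eps u)_{\partial v}\bigr)\ge s_v(x_{\partial v})+U\eps\ln(1/\eps)-O(\eps).
\]
The sum $\frac12\sum_{h\in\partial v}H(x_h)$ grows by only $\frac12U\eps\ln(1/\eps)+O(\eps)$. By concavity, the term of $\phi$ belonging to any other vertex falls by at most $O(\eps)$. Hence $\phi(x+\eps u)>\phi(x)$ for small $\eps$, a contradiction.

Thus every maximum point lies in $(0,1)^E$, and strict concavity gives uniqueness. At $x$ the vector with coordinates $\ln\frac{x_e}{1-x_e}-\theta_h-\theta_{\bar h}$ is orthogonal to $\ker\hA$, so it equals $\hA^Tb$ for some $b\in\R^V$. Adding $b_v$ to $\theta_h$ for all $h\in\partial v$ gives \eqref{fixed}.
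\end{proof}

From now on $x$ is this maximum point, and $\mu_v,\zeta_v,\Sigma_v,D_v,C_v$ belong to $x_{\partial v}$. Let $\mu_e=\mu_h$ be the Bernoulli law with mean $x_e$. Since $s_v=\ln\zeta_v-\langle\theta,x_{\partial v}\rangle$, equation \eqref{fixed} gives
\begin{equation}\label{Lambda}
e^{\phi(x)}=\prod_v\zeta_v\prod_e(1-x_e).
\end{equation}
Let $\Sigma,D,C$ now denote the block diagonal $\cH\times\cH$ matrices with blocks $\Sigma_v,D_v,C_v$, and define
\[
B=J(C-I),\qquad \beta=\max_{h,h'}|B_{hh'}|<1 .
\]
Call $h\to h'$ a \emph{step} if $h'$ and $\bar h$ are distinct half-edges at the same vertex. Then $B_{hh'}=C_{\bar hh'}<0$ for steps, and $B_{hh'}=0$ otherwise.

The matrix $-B$ is similar to the stochastic matrix $J(I-D^{-1}\Sigma)$, which is irreducible. Indeed, it has the positive stationary vector $(D_{hh})_h$, so all its communicating classes are closed. As $d(v)\ge3$, the steps through $v$ link all $h$ and $\bar h$ with $h\in\partial v$, and $G$ is connected.

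\begin{example}\label{Eexp}
If $f\equiv1$, then $C_{hh'}=-\sqrt{x_hx_{h'}/((1-x_h)(1-x_{h'}))}$ for distinct $h,h'\in\partial v$. If $G$ is $d$-regular and $f$ is constant, then $x\equiv f/d$, since this point is stationary for $\phi$. In that case $B=-R/(d-1)$, where $R$ is the $0$--$1$ matrix of steps.
\end{example}

For a law $\nu$ of $(\sigma^1,\dots,\sigma^k)\in S_v^k$, let $\nu_h$ be the law of $(\sigma^1_h,\dots,\sigma^k_h)$. We write $\mu^k$ for the $k$-fold product of a law $\mu$.

\begin{theorem}\label{Tent}
There is $\eta<2$ such that, for all $v$, all $k\ge1$ and all laws $\nu$ on $S_v^k$,
\[
\sum_{h\in\partial v}\KL(\nu_h\,\|\,\mu_h^k)\le\eta\,\KL(\nu\,\|\,\mu_v^k).
\]
\end{theorem}

\begin{proof}
First let $k=1$. Write $x$ for $x_{\partial v}$, and let $y$ be the mean of $\nu$. The entropy of $\nu$ is at most $s_v(y)$, so
\[
\KL(\nu\|\mu_v)\ge s_v(x)-\langle\theta,y-x\rangle-s_v(y).
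\]
Also $\KL(\nu_h\|\mu_h)=H(x_h)+H'(x_h)(y_h-x_h)-H(y_h)$. Therefore
\[
\KL(\nu\|\mu_v)-\tfrac12\sum_h\KL(\nu_h\|\mu_h)\ge\phi_v(x)+\langle\nabla\phi_v(x),y-x\rangle-\phi_v(y).
\]
The right side is convex in $y$ and has positive definite Hessian at its minimum point $x$. So it is at least a positive constant times $|y-x|^2$ on the bounded set $\Delta_v$. As $\KL(\nu_h\|\mu_h)\le(y_h-x_h)^2/(x_h(1-x_h))$, the case $k=1$ follows.

For general $k$, let $\mathcal L(\cdot\mid\cdot)$ denote conditional laws under $\nu$. The chain rule, the case $k=1$ and the convexity of $\KL$ give
\begin{align*}
\eta\KL(\nu\|\mu_v^k)
&=\eta\sum_i\E\KL\bigl(\mathcal L(\sigma^i\mid\sigma^1,\dots,\sigma^{i-1})\,\|\,\mu_v\bigr)\\
&\ge\sum_h\sum_i\E\KL\bigl(\mathcal L(\sigma_h^i\mid\sigma^1,\dots,\sigma^{i-1})\,\|\,\mu_h\bigr)\\
&\ge\sum_h\sum_i\E\KL\bigl(\mathcal L(\sigma_h^i\mid\sigma_h^1,\dots,\sigma_h^{i-1})\,\|\,\mu_h\bigr)
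=\sum_h\KL(\nu_h\|\mu_h^k).\qedhere
\end{align*}
\end{proof}

\section{The moments of $X$}\label{Smom}

Fix $k\ge1$. A \emph{labelling} assigns an element of $S_v^k$ to each vertex $(v,i)$, and thus a \emph{state} in $\{0,1\}^k$ to each half-edge of the lift. A $k$-tuple of $f$-factors is the same as a labelling in which the two halves of every edge have equal states.

The \emph{profile} of a labelling is $\nu=(\nu_v)$, where $\nu_v$ is the empirical law of the labels above $v$. It is \emph{consistent} if $\nu_h=\nu_{\bar h}=:\nu_e$ for every edge $e$. A labelling with consistent profile describes $k$ factors with probability $\prod_e\binom n{n\nu_e}^{-1}$, in multinomial notation. Other labellings never do.

Put $\operatorname{Mul}(\nu;\mu)=\binom n{n\nu}\prod_s\mu(s)^{n\nu(s)}$. By \eqref{fixed} and \eqref{Lambda},
\begin{equation}\label{sum}
\E X^k=e^{kn\phi(x)}\sum_{\nu\text{ consistent}}a_n(\nu),\qquad
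a_n(\nu)=\frac{\prod_v\operatorname{Mul}(\nu_v;\mu_v^k)}{\prod_e\operatorname{Mul}(\nu_e;\mu_e^k)} .
\end{equation}

Let $\P_k$ be the uniform law on tuples consisting of a lift and $k$ of its $f$-factors. Under $\P_k$, the profile $\nu$ has probability proportional to $a_n(\nu)$. Given the labelling, the half-edges above $h$ and $\bar h$ are matched uniformly and independently within each state.

Below, $\alpha$ ranges over the non-empty subsets of $[k]$. For $\sigma\in S_v^k$, let $t(\sigma)$ be the vector with coordinates $t_{h,\alpha}=\prod_{i\in\alpha}\sigma_h^i$, for $h\in\partial v$. By inclusion--exclusion, the sums of $t_{h,\alpha}$ over the $n$ vertices above $v$ determine $\nu_h$.

\begin{lemma}\label{Llat}
The differences $t(\sigma)-t(\sigma')$ generate the lattice of all integer vectors $t$ such that $\sum_ht_{h,\{i\}}=0$ for every $i$.
\end{lemma}

\begin{proof}
Fix $\alpha$ and $h$, and choose $h_i\in\partial v\setminus\{h\}$ for $i\in\alpha$. For each such $i$ take two elements of $S_v$ whose difference is $\mathbf1_h-\mathbf1_{h_i}$. Fix $\sigma^i$ arbitrarily for $i\notin\alpha$. Form the alternating sum of $t(\sigma)$ over the resulting $2^{|\alpha|}$ choices of $\sigma$.

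Its $\alpha'$-part vanishes unless $\alpha'\supseteq\alpha$, and its $\alpha$-part is the entrywise product of the vectors $\mathbf1_h-\mathbf1_{h_i}$. This product is $\mathbf1_h-\mathbf1_{h_i}$ if $\alpha=\{i\}$. If $|\alpha|\ge2$, then, since $d(v)\ge3$, we may take the $h_i$ not all equal, and the product is $\mathbf1_h$. Downward induction on $\alpha$ completes the proof.
\end{proof}

Let $\nu^*=(\mu_v^k)_v$. Call a labelling \emph{good} if its profile is consistent and $|\nu-\nu^*|\le n^{-1/3}$.

\begin{lemma}\label{Ltight}
Under $\P_k$, the vector $\sqrt n\,(\nu-\nu^*)$ is tight, and the labelling is good with probability $1-O(n^{-2})$.
\end{lemma}

\begin{proof}
Put $\Psi(\nu)=\sum_v\KL(\nu_v\|\mu_v^k)-\sum_e\KL(\nu_e\|\mu_e^k)$. By Theorem~\ref{Tent} and Pinsker's inequality, there is $c>0$ such that every consistent $\nu$ satisfies
\begin{equation}\label{Psi}
\Psi(\nu)\ge(1-\eta/2)\sum_v\KL(\nu_v\|\mu_v^k)\ge c\,|\nu-\nu^*|^2 .
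\end{equation}
Also $\Psi(\nu)=O(|\nu-\nu^*|^2)$. Stirling's formula gives $a_n(\nu)\le n^{O(1)}e^{-n\Psi(\nu)}$ for all $\nu$. In a fixed small neighbourhood of $\nu^*$ it gives $a_n(\nu)=\Theta(n^qe^{-n\Psi(\nu)})$, for a constant $q$.

The vectors $n\nu$ are the non-negative integer solutions of a linear system whose integer coefficient matrix does not depend on $n$, and $n\nu^*$ is a real solution. The system has an integer solution, possibly with negative entries. To see this, take $\ell\in\Z^E$ with $\hA\ell=nf$. By Lemma~\ref{Llat}, for each $v$ some integer combination of the $t(\sigma)$, with coefficient sum $n$, has coordinates $\ell_h$ for $|\alpha|=1$ and $0$ for $|\alpha|\ge2$.

So the integer solutions form a translate of a fixed lattice, of rank $r$ say. For $u\ge1$, there are $\Theta(u^rn^{r/2})$ of them within distance $u\sqrt n$ of $n\nu^*$. It follows that $\sum_\nu a_n(\nu)=\Omega(n^{q+r/2})$. By \eqref{Psi}, the terms with $|\nu-\nu^*|>u/\sqrt n$ contribute $O(n^{q+r/2}e^{-cu^2/2})$, apart from an exponentially small amount from outside the neighbourhood. Both claims follow.
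\end{proof}

For regular $G$ with $f\equiv1$ and $k=2$, inequality \eqref{Psi} proves the conjecture on the location of the maximum made in~\cite[Section~4]{GJR}.

Let $\gamma(\cdot\,;K)$ be the centred Gaussian density with covariance $K$. On a rational subspace or one of its translates, we normalise Lebesgue measure so that the integer points of the subspace have covolume $1$. In this sense $\gamma(\cdot\,;\Sigma_v)$ is a density on the hyperplane of vectors with sum zero. Let $U$ be the $\cH\times E$ matrix with $(Uz)_h=z_e$ for $h\in e$.

\begin{lemma}\label{Lgauss}
If $K$ is a symmetric $\cH\times\cH$ matrix with $0\prec K\prec2I$, then
\[
\int_{\R^E}\frac{\gamma(Uz;K)}{\gamma(z;I)}\,dz=\det\bigl(I-J(K-I)\bigr)^{-1/2}.
\]
\end{lemma}

\begin{proof}
We have $U^TU=2I$ and $UU^T=I+J$. So $U^TK^{-1}U-I$ is positive definite, and the integral is the $(-\frac12)$th power of
\[
\det K\,\det(U^TK^{-1}U-I)=(-1)^{|E|}\det K\,\det(I-K^{-1}UU^T)=(-1)^{|E|}\det(K-I-J).
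\]
Finally, $K-I-J=-J\bigl(I-J(K-I)\bigr)$ and $\det(-J)=(-1)^{|E|}$.
\end{proof}

\begin{theorem}\label{Tmom}
Let $(G,f)$ be flexible.
\begin{enumerate}
\item[\textup{(i)}] If $G$ is non-bipartite, then $\E X\sim2\det(I-B)^{-1/2}\,e^{n\phi(x)}$.
\item[\textup{(ii)}] If $G$ is bipartite, then
$\displaystyle\E X\sim\Bigl(\frac{4\pi n\sum_ex_e(1-x_e)}{\detp(I-B)}\Bigr)^{1/2}e^{n\phi(x)}$.
\item[\textup{(iii)}] For every $k\ge2$,
$\displaystyle\frac{\E X^k}{(\E X)^k}\to\prod_{j=2}^k\det(I-B^{\circ j})^{-\frac12\binom kj}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\ell_{e,\alpha}$ be the number of edges above $e$ lying in all the factors indexed by $\alpha$. Grouping the terms of \eqref{sum} by $\ell=(\ell_{e,\alpha})$ gives
\begin{equation}\label{sum2}
\E X^k=e^{kn\phi(x)}\sum_\ell\frac{\prod_vP_v(\ell)}{\prod_eP_e(\ell)} .
\end{equation}
Here $P_v(\ell)$ is the probability that $n$ independent copies of $t(\sigma)$, with $\sigma\sim\mu_v^k$, sum to $(\ell_{h,\alpha})_{h\in\partial v,\,\alpha}$. The probability $P_e(\ell)$ is defined likewise from $\mu_e^k$. With $\ell_{e,\emptyset}=n$, put
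\[
z_{e,\alpha}=n^{-1/2}\sum_{\alpha'\subseteq\alpha}(-x_e)^{|\alpha\setminus\alpha'|}\,\ell_{e,\alpha'} .
\]
Up to scaling and translation, this change of variables is unitriangular and fixes the coordinates with $|\alpha|=1$. It replaces $t_{h,\alpha}$ by $\prod_{i\in\alpha}(\sigma^i_h-x_h)$. Under $\mu_v^k$ these products have mean zero and are uncorrelated for different $\alpha$. For fixed $\alpha$ their covariance matrix is $\Sigma_v^{\circ|\alpha|}$.

Define
\[
g_j(z)=\frac{\prod_v\gamma(z_{\partial v};\Sigma_v^{\circ j})}{\prod_e\gamma\bigl(z_e;(x_e(1-x_e))^j\bigr)},
\]
on $\ker\hA$ for $j=1$ and on $\R^E$ for $j\ge2$. Lemma~\ref{Llat} identifies the lattice to which the multidimensional local limit theorem~\cite[Theorem~22.1]{BR} applies. Uniformly for bounded $z$, the summand in \eqref{sum2} is therefore
\[
(1+o(1))\prod_{|\alpha|=1}n^{(|V|-|E|)/2}g_1(z_\alpha)\prod_{|\alpha|\ge2}n^{-|E|/2}g_{|\alpha|}(z_\alpha),
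\]
where $z_\alpha=(z_{e,\alpha})_e$. In this range the only constraints on the integer vector $\ell$ are $\hA\ell_{\{i\}}=nf$ for $i\in[k]$. We have $\dim\ker\hA=|E|-|V|+b$, where $b=1$ if $G$ is bipartite and $b=0$ otherwise. We pass to Riemann integrals on bounded sets, and use Lemma~\ref{Ltight} to remove the truncation. This gives
\begin{equation}\label{prod}
\E X^k\sim\bigl(\kappa\,n^{b/2}e^{n\phi(x)}\bigr)^k\prod_{j=2}^k\Bigl(\int_{\R^E}g_j\Bigr)^{\binom kj},\qquad\kappa=\int_{\ker\hA}g_1 .
\end{equation}
Here $\kappa$ is finite, since the quadratic form in the exponent of $g_1$ is half the Hessian of $\phi$.

The matrix $I-C$ is symmetric, non-negative and similar to a stochastic matrix. So it has norm $1$, and $\|C^{\circ j}-I\|\le\beta^{j-1}<1$ for $j\ge2$. After rescaling the coordinates, Lemma~\ref{Lgauss} gives $\int g_j=\det(I-B^{\circ j})^{-1/2}$. This proves (iii).

To find $\kappa$, replace each $\Sigma_v$ in the numerator of $g_1$ by $\Sigma_v+\eps D_v$, and integrate over $\R^E$. For small $\eps>0$, Lemma~\ref{Lgauss} shows that the result is $\det(I-B-\eps J)^{-1/2}$.

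Under $\gamma(\cdot\,;\Sigma_v+\eps D_v)$, the coordinate sum $t_v$ has variance $\eps\omega_v$, where $\omega_v=\tr D_v$. Given $t_v$, the vector is Gaussian with mean $t_vD_v\mathbf1/\omega_v$ and covariance $\Sigma_v+O(\eps)$. Integrating first over the sets $\{z:\hA z=t\}$, we thus obtain
\[
\int\prod_v\gamma(t_v;\eps\omega_v)\,\kappa_\eps e^{q_\eps(t)}\,dt .
\]
Here $\kappa_\eps\to\kappa$, the quadratic form $q_\eps$ has bounded coefficients, and $dt$ is the measure on $\hA\R^E$ that gives $\hA\Z^E$ covolume $1$. As $\eps\to0$, we conclude that
\[
\det(I-B-\eps J)^{-1/2}\sim\kappa\int\prod_v\gamma(t_v;\eps\omega_v)\,dt .
\]

If $G$ is non-bipartite, then $\hA\Z^E$ has index $2$ in $\Z^V$. The last integral is then $\frac12$, which proves (i).

If $G$ is bipartite, the integral is the density at $0$ of $\sum_v\pm t_v$, with signs given by the bipartition. It equals $\bigl(4\pi\eps\sum_ex_e(1-x_e)\bigr)^{-1/2}$. The vector $r_h=\pm D_{hh}^{1/2}$, with the same signs, satisfies $Cr=0$ and $Jr=-r$. Hence $(I-B-\eps J)r=\eps r$. The eigenvalue $1$ of $B$ is simple, by the Perron--Frobenius theorem applied to $-B$. So $\det(I-B-\eps J)\sim\eps\detp(I-B)$, and (ii) follows.
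\end{proof}

\begin{example}\label{EK4}
Let $f\equiv1$. For $K_4$, the matrix $R$ has eigenvalues $2$, $1$ (three times), $-1$ (twice) and $\frac12(-1\pm\sqrt7i)$ (three times each). Thus $\det(I-B)=27/16$, and
\[
\E X\sim\frac8{3\sqrt3}\Bigl(\frac43\Bigr)^{2n},\qquad\frac{\E X^2}{(\E X)^2}\to2^{10}\,3^{-3/2}\,5^{-1}\,11^{-3/2}.
\]
For $K_2^3$ we have $\detp(I-B)=9/8$. Hence $\E X\sim\frac8{3\sqrt3}\sqrt{\pi n}\,(4/3)^n$, and the ratio tends to $2^5\,3^{-3/2}\,5^{-1}$. These agree with the values in~\cite{GJR}, where the second moments were found by computer.
\end{example}

\section{Short cycles and the limiting distribution}\label{Scyc}

A \emph{non-backtracking closed walk} of length $j$ is a sequence $(h_1,\dots,h_j)$ in which every $h_i\to h_{i+1}$ is a step, with indices modulo $j$. Let $\cC$ be the set of classes of these walks under rotation and reversal, ordered by length. For a class $c$ of length $j$, let $\lambda_c$ be the number of sequences in $c$ divided by $2j$. Let $Z_c$ be the number of cycles of $L_n(G)$ that project to $c$.

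For a matrix $K$ supported on steps, put $K(c)=\prod_iK_{h_ih_{i+1}}$. For all the matrices used below, this is independent of the representative of $c$. If $(|K_{hh'}|)$ has spectral radius less than $1$, then
\begin{equation}\label{zeta}
\sum_c\lambda_cK(c)=\sum_{j\ge1}\frac{\tr K^j}{2j}=-\frac12\ln\det(I-K).
\end{equation}

Set $\delta_c=B(c)$, so that $|\delta_c|<1$. Let $Z_c^\infty$ be independent Poisson variables with means $\lambda_c$. For any family $\delta'=(\delta_c')$, write
\[
W(\delta')=\prod_{c\in\cC}(1+\delta'_c)^{Z_c^\infty}e^{-\lambda_c\delta'_c}.
\]
We use small subgraph conditioning in the following form.

\begin{theorem}[{Janson~\cite{Jan}; see~\cite[Theorem 9.12]{JLR}}]\label{Tssc}
Let $Y\ge0$ be a function of $L_n(G)$ with $\E Y>0$, and let $\delta'_c\ge-1$. Suppose that:
\begin{enumerate}
\item[\textup{(A1)}] $Z_c\dto Z_c^\infty$, jointly in $c$;
\item[\textup{(A2)}] under the law with density $Y/\E Y$, the $Z_c$ converge jointly to independent Poisson variables with means $\lambda_c(1+\delta_c')$;
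\item[\textup{(A3)}] $\sum_c\lambda_c\delta_c'^2<\infty$;
\item[\textup{(A4)}] $\E Y^2/(\E Y)^2\to\exp\bigl(\sum_c\lambda_c\delta_c'^2\bigr)$.
\end{enumerate}
Then $Y/\E Y\dto W(\delta')$, jointly with \textup{(A1)}. The product converges almost surely, and it is almost surely positive if every $\delta_c'>-1$.
\end{theorem}

The next lemma extends the transfer matrix calculation of~\cite[Section~5]{GJR}.

\begin{lemma}\label{Lcyc}
Condition \textup{(A1)} holds, and \textup{(A2)} holds for $X$ with $\delta'=\delta$.
\end{lemma}

\begin{proof}
The law with density $X/\E X$ is the law of the lift under $\P_1$. By Lemma~\ref{Ltight}, we may condition on a good labelling.

Consider the rooted oriented cycles above $(h_1,\dots,h_j)$ whose edges have states $s_1,\dots,s_j$. Between the $i$th edge and the next there are
\[
\bigl(\mu_v(\sigma_{\bar h_i}=s_i,\ \sigma_{h_{i+1}}=s_{i+1})+o(1)\bigr)n
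\]
choices of vertex, where $\bar h_i\in\partial v$. Each choice of distinct vertices yields a cycle with probability $(1+o(1))\prod_i(n\mu_{h_i}(s_i))^{-1}$. So the expected number of such cycles tends to
\begin{equation}\label{transfer}
\prod_iT_i(s_i,s_{i+1}),\qquad\text{where }T_i(s,s')=\mu_v(\sigma_{h_{i+1}}=s'\mid\sigma_{\bar h_i}=s).
\end{equation}

Let $\xi_h(s)=(s-x_h)/\sqrt{x_h(1-x_h)}$. As an operator on functions of the state,
\begin{equation}\label{diag}
T_i1=1,\qquad T_i\,\xi_{h_{i+1}}=B_{h_ih_{i+1}}\,\xi_{h_i}.
\end{equation}
Summing \eqref{transfer} over the states therefore gives $\tr(T_1\cdots T_j)=1+\delta_c$. Hence the mean of $Z_c$ tends to $\lambda_c(1+\delta_c)$.

In a joint factorial moment, the count for vertex-disjoint cycles factorises. A union of distinct cycles that are not vertex-disjoint has more edges than vertices, so such tuples contribute $O(1/n)$. The method of moments now gives (A2). The same calculation without states gives (A1).
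\end{proof}

\begin{theorem}\label{Tmain}
If $(G,f)$ is flexible, then $X/\E X\dto W(\delta)$, jointly with the cycle counts and with convergence of all moments. Moreover, $W(\delta)>0$ almost surely.
\end{theorem}

\begin{proof}
The spectral radius of $B\circ B$ is at most $\beta$. So \eqref{zeta} gives
\[
\exp\Bigl(\sum_c\lambda_c\delta_c^2\Bigr)=\det(I-B\circ B)^{-1/2}.
\]
This proves (A3), and (A4) follows from Theorem~\ref{Tmom}(iii). We may thus apply Theorem~\ref{Tssc}. All moments of $X/\E X$ are bounded, so they converge.
\end{proof}

By Example~\ref{Eexp}, $\delta_c$ depends only on the length of $c$ in the regular case. Grouping the classes by length gives the following.

\begin{corollary}\label{Creg}
The limit law \eqref{conj} holds for every connected $d$-regular multigraph with $d\ge3$, with or without loops, as $n\to\infty$ with $n|V|$ even. The same law holds for the number of $r$-factors, where $1\le r\le d-1$ and $rn|V|$ is even.
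\end{corollary}

\begin{example}
Let $G$ be the wheel with four spokes, let $f\equiv1$, and let $n$ be even. By uniqueness and symmetry, $x_e=1/4$ on the spokes and $x_e=3/8$ on the rim. A walk $c$ that traverses spokes $a$ times and rim edges $b$ times has $\delta_c=(-1/3)^a(-3/5)^b$.
\end{example}

For perfect matchings we can now drop all assumptions on $G$. If $G$ has no fractional perfect matching, then $X_G=0$. Let $N_n$ be the number of cycles of a uniformly random permutation of $[n]$.

\begin{theorem}\label{Tall}
Let $G$ be any multigraph with a fractional perfect matching. Delete the edges on which all fractional perfect matchings vanish. Then $X_G$ is the product of the independent variables $X_{G'}$ over the components $G'$ of the remaining graph. Each component is of one of the following kinds.
\begin{enumerate}
\item[\textup{(i)}] $G'=K_2$, and $X_{G'}=1$.
\item[\textup{(ii)}] $G'$ is an even cycle, and $X_{G'}$ is distributed as $2^{N_n}$.
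\item[\textup{(iii)}] $G'$ is an odd cycle, possibly a loop, and $X_{G'}=0$ a.a.s.
\item[\textup{(iv)}] Repeatedly contracting both edges at a vertex of degree two turns $G'$ into a multigraph $G''$ with $(G'',1)$ flexible. Moreover, $X_{G'}$ has the same distribution as $X_{G''}$, to which Theorems~\ref{Tmom} and~\ref{Tmain} apply.
\end{enumerate}
\end{theorem}

\begin{proof}
A perfect matching of a lift projects to a fractional perfect matching, so it uses no edge above a deleted one. By averaging, each component $G'$ has a positive fractional perfect matching $y$. If $y_e=1$ for some $e$, then $G'=K_2$. Otherwise $G'$ has minimum degree at least two.

The lift of a cycle of length $j$ consists of cycles whose lengths are $j$ times the cycle lengths of a uniformly random permutation. This gives (ii). It also gives (iii), as such a permutation a.a.s.\ has an odd cycle.

In the remaining case $G'$ has more edges than vertices. Let $v$ be a vertex of degree two. Its edges lead to two distinct other vertices $u$ and $w$. Indeed, a loop at $v$ would be all of $G'$, and so would a double edge $uv$, whose weights already sum to $1$ at $u$.

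Contract $uv$ and $vw$, keeping any loops and parallel edges that arise. The restriction of $y$ is a fractional perfect matching with values in $(0,1)$, and there are still more edges than vertices. Contracting all edges above $uv$ and $vw$ produces, after relabelling, a random lift of the contracted graph. It also preserves the number of perfect matchings. This is because a perfect matching covers exactly one of the two neighbours of $(v,i)$ by an edge that is not contracted. We repeat until no vertex of degree two remains.
\end{proof}

\section{Hamilton cycles}\label{Sham}

We count Hamilton cycles as connected $2$-factors. Given its labelling, a $2$-factor is formed in the following way.

Let $\cT$ be a finite set of \emph{types}, with an involution $a\mapsto\bar a$ that has no fixed point. Consider finitely many \emph{segments}, each with two ends, where every end has a type. Let $m_{ab}$ be the number of ends of type $a$ whose opposite end has type $b$. Put $m_a=\sum_bm_{ab}$, and assume that $m_a=m_{\bar a}$. To \emph{pair} the types $a$ and $\bar a$ is to join their ends by a uniformly random bijection. Pairing all types independently produces a union of cycles. Let $p(m)$ be the probability that it is a single cycle.

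If $m/n\to w$ and every $w_a=\sum_bw_{ab}$ is positive, then $Q_{ab}=w_{\bar ab}/w_a$ defines a stochastic matrix with stationary vector $(w_a)$. We call $w$ \emph{irreducible} if $Q$ is irreducible, and then set
\[
\tau(w)=\frac{\detp(I-Q)}{\sum_aw_a}>0 .
\]
The following theorem is proved in Section~\ref{Sseg}.

\begin{theorem}\label{Tseg}
We always have $p(m)\le2/\sqrt{m_a}$ when $m_a\ge1$. If $m/n\to w$ and $w$ is irreducible, then the following hold.
\begin{enumerate}
\item[\textup{(i)}] $p(m)\sim\sqrt{\pi\tau(w)/(2n)}$.
\item[\textup{(ii)}] Let $\cU\subsetneq\cT$ be closed under the involution, and let $Q_\cU$ be the corresponding principal submatrix. If only the types in $\cU$ are paired, then the probability that no cycle is formed tends to $\det(I-Q_\cU)^{1/2}$. Regard the resulting paths as segments with types in $\cT\setminus\cU$. Their matrix $m'$ satisfies $m'/n\to w'$ in probability, where $w'$ is irreducible and
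\[
\tau(w)=\det(I-Q_\cU)\,\tau(w').
\]
\end{enumerate}
\end{theorem}

For use in Theorem~\ref{T01}, we allow some edges to be prescribed. Let $F$ be a matching in $G$, possibly empty, that misses at least one vertex. Put $f(v)=1$ if $F$ covers $v$, and $f(v)=2$ otherwise. In this section we assume that $(G-F,f)$ is flexible. The sum of $f$ is even, so every $n$ is allowed.

Let $X$ count the $2$-factors of $L_n(G)$ that contain all edges above $F$, and let $Y$ count the connected ones. The former correspond to the $f$-factors of $L_n(G-F)$, so the earlier results apply to $X$. We extend the notation to $G$ by setting $x_h=\sigma_h=1$ on the half-edges of $F$, and by adding zero rows and columns to $B$. The set $\cC$ now refers to $G$, and $\delta_c=0$ if $c$ uses $F$. The proof of Lemma~\ref{Lcyc} is unchanged, except that an edge above $F$ has only one state.

For distinct $h,h'\in\partial v$, put $w_{hh'}=\mu_v(\sigma_h=\sigma_{h'}=1)$, and put $w_{hh'}=0$ for all other pairs. Then $w_h=x_h$ and $\sum_hw_h=2|V|$. Define
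\[
Q_{hh'}=w_{\bar hh'}/x_h,\qquad\rho_c=Q(c).
\]

The matrix $Q$ is irreducible. To see this, recall that its classes are closed. At a vertex missed by $F$, all steps have positive weight, so one class contains both halves of every incident edge. At a vertex covered by $F$, the steps onto and off the edge of $F$ have positive weight. So a class containing both halves of one incident edge contains both halves of all of them. The claim follows by connectivity.

Since $Q\circ Q\le Q$ entrywise and $Q\circ Q\ne Q$, the spectral radius of $Q\circ Q$ is less than $1$. Also $|Q\circ B|\le\beta Q$ entrywise. Thus \eqref{zeta} applies to both matrices.

\begin{theorem}\label{Tham}
Under the above assumptions,
\[
\E Y\sim\Bigl(\frac{\pi\detp(I-Q)}{4|V|\,n}\Bigr)^{1/2}\E X
\qquad\text{and}\qquad
\frac Y{\E Y}\dto W(\delta-\rho).
\]
If no vertex of degree three carries a loop, then $Y>0$ a.a.s.
\end{theorem}

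\begin{proof}
Under $\P_1$, let $\cA$ be the event that the distinguished $2$-factor is connected. Then $\E Y=\P_1(\cA)\E X$. Given a good labelling, regard each vertex as a segment whose ends are its two half-edges in state $1$, with types in $\cH$. Then $m/n\to w$, so
\begin{equation}\label{PA}
\P_1(\cA\mid\text{labelling})\sim\sqrt{\pi\tau(w)/(2n)} .
\end{equation}
This is uniform over good labellings, because Theorem~\ref{Tseg} holds for arbitrary sequences. By Lemma~\ref{Ltight}, the other labellings are negligible. This proves the formula for $\E Y$.

We next verify (A2) with $\delta'=\delta-\rho$. The law with density $Y/\E Y$ is that of the lift under $\P_1(\cdot\mid\cA)$. Under this law the labelling is a.a.s.\ good, and we fix a good one. Condition on the presence of a bounded set of edges. If those in state $1$ contain a cycle, then $\cA$ fails. Otherwise they merge boundedly many segments and change $m$ by $O(1)$, so \eqref{PA} still holds.

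Conditioning on $\cA$ therefore has the following effect on the factorial moments in Lemma~\ref{Lcyc}. It removes the terms in which some cycle has all states equal to $1$, and it multiplies the other terms by $1+o(1)$. For states all equal to $1$, the product \eqref{transfer} is $\rho_c$. So the limiting means are $\lambda_c(1+\delta_c-\rho_c)$, as required.

For the second moment, we have $\E Y^2=\P_2(\cA_1\cap\cA_2)\E X^2$, where $\cA_i$ is the event that the $i$th factor is connected. Fix a good labelling. In the first factor, give an end the type $(h,s)$, where $s$ is the state of that half-edge in the second factor. We use only types with $\mu_h(s)>0$. Then $m/n\to\widetilde w$, where
\[
\widetilde w_{(h,s),(h',s')}=w_{hh'}\,\mu_v(\sigma_h=s,\sigma_{h'}=s'),\qquad
\widetilde Q_{(h,s),(h',s')}=Q_{hh'}\,\mu_v(\sigma_{h'}=s'\mid\sigma_{\bar h}=s).
\]
In each formula $v$ is the vertex of $h'$.

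By \eqref{diag}, $\widetilde Q$ acts as $Q$ on the functions $(h,s)\mapsto u_h$. It acts as $Q\circ B$ on the functions $(h,s)\mapsto u_h\xi_h(s)$ that vanish on $F$. These two spaces are complementary. So $1$ is a simple eigenvalue of $\widetilde Q$. As $\widetilde Q$ has a positive stationary vector, it is irreducible, and
\[
\tau(\widetilde w)=\tau(w)\det(I-Q\circ B).
\]
The same description holds for the second factor.

Now expose the edges common to both factors. In either system of segments, this pairs the types in $\cU=\{(h,1):h\in\cH\}$, and $\widetilde Q_\cU=Q\circ Q$. If a cycle is formed, then neither factor is connected. Otherwise the two factors are completed independently. So both are connected with conditional probability $p(m_1')p(m_2')$, where $m_1'$ and $m_2'$ describe the paths formed in the two systems.

By Theorem~\ref{Tseg}, the variables $\sqrt n\,p(m_i')$ are bounded and converge in probability, and
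\[
\P_2(\cA_1\cap\cA_2)\sim\det(I-Q\circ Q)^{1/2}\cdot\frac\pi{2n}\cdot\frac{\tau(w)\det(I-Q\circ B)}{\det(I-Q\circ Q)} .
\]
Here the labellings that are not good contribute $O(n^{-2})$. Combining this with \eqref{PA}, Theorem~\ref{Tmom}(iii) and \eqref{zeta}, we get
\[
\frac{\E Y^2}{(\E Y)^2}\to\frac{\det(I-Q\circ B)}{\det(I-B\circ B)^{1/2}\det(I-Q\circ Q)^{1/2}}
=\exp\Bigl(\sum_c\lambda_c(\delta_c-\rho_c)^2\Bigr).
\]
Thus (A3) and (A4) hold, and Theorem~\ref{Tssc} gives the limit law.

It remains to show that $1+\delta_c-\rho_c>0$ for all $c$, under the condition on loops. This is clear if $\rho_c=0$, so assume that $\rho_c>0$. The quantity $1+\delta_c-\rho_c$ is the sum of \eqref{transfer} over the state sequences that contain a $0$. The walk has an edge outside $F$. Give one traversal of this edge state $0$, and all other traversals state $1$.

If $c$ has length at least two, then every factor in \eqref{transfer} is positive. For the factors $T_i(1,1)$ this holds because $\rho_c>0$. For $T_i(0,1)$ and $T_i(1,0)$ it holds by flexibility. If $c$ is a loop at $v$, then the only factor is $T_1(0,0)$, which is positive when $d(v)\ge4$.
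\end{proof}

\begin{corollary}\label{Cham}
Let $G$ be a loopless multigraph with a fractional $2$-factor whose values are all less than $1$ and whose support is connected. Then $L_n(G)$ is a.a.s.\ hamiltonian. In particular, this holds if $G$ is connected and $d$-regular with $d\ge3$, or if $G$ has two edge-disjoint Hamilton cycles.
\end{corollary}

\begin{proof}
The support is a spanning subgraph with minimum degree at least three. Apply Theorem~\ref{Tham} to it, with $F=\emptyset$. In the two special cases, use the constant weight $2/d$, and the weight $1/2$ on the two cycles, respectively.
\end{proof}

If any lift of $G$ is hamiltonian, then $G$ has a fractional $2$-factor with connected support, obtained by projection. So the hypothesis of Corollary~\ref{Cham} differs from a necessary condition only in excluding the value $1$.

\begin{example}
For $d$-regular $G$ and $F=\emptyset$, we have $Q=R/(d-1)$. For a walk of length $j$, the value of $\delta_c-\rho_c$ is then $-2(d-1)^{-j}$ if $j$ is odd, and $0$ if $j$ is even. Thus $Y/\E Y\to1$ in probability when $G$ is regular and bipartite. For $K_4$, we have $\detp(I-Q)=9/4$ and $\E Y\sim\sqrt{\pi/(3n)}\,(4/3)^{2n}$.
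\end{example}

We finish this section by showing that edges of weight $1$ can destroy the zero--one law.

\begin{theorem}\label{T01}
There is a connected simple graph $G$ on $15$ vertices such that
\[
\tfrac16-o(1)\le\P\bigl(L_n(G)\text{ is hamiltonian}\bigr)\le1-\tfrac12(1-e^{-1})^2+o(1).
\]
\end{theorem}

\begin{proof}
Take a copy of $K_5$ with two distinguished vertices $u,v$, and a disjoint hexagon $y_1y_2\cdots y_6$. Add four paths of length two with new middle vertices, joining
\[
y_1\text{ to }y_2,\qquad y_4\text{ to }y_5,\qquad u\text{ to }y_3,\qquad v\text{ to }y_6 .
\]
Call these paths \emph{links}. A Hamilton cycle in a lift contains every edge above a link. It therefore contains exactly one of the two perfect matchings of each cycle above the hexagon.

Relabel the lift so that the path $y_1\cdots y_6$ lifts to $n$ copies of itself, indexed by $[n]$. The edge $y_6y_1$ and the first two links are then described by independent uniform permutations $\pi_0,\pi_1,\pi_2$. A choice of matchings corresponds to a union $S$ of cycles of $\pi_0$. We take the edges above $y_1y_2,y_3y_4,y_5y_6$ on $S$, and the edges above the other three sides on $[n]\setminus S$.

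Let $\Gamma_S$ consist of these edges together with the lifts of the first two links. Its vertices above $y_3$ and $y_6$ have degree one, and the others have degree two. So a cycle of $\Gamma_S$ corresponds to a cycle of $\pi_1$ inside $S$, or to a cycle of $\pi_2$ inside $[n]\setminus S$. Call $S$ \emph{valid} if there is no such cycle. If no valid $S$ exists, then the lift is not hamiltonian.

Conversely, suppose that a valid $S$ exists, and choose one as a function of $\pi_0,\pi_1,\pi_2$. Then $\Gamma_S$ consists of $n$ paths. Each path alternates between hexagon edges and links, and starts and ends with a hexagon edge. Each such edge or link changes the parity of the index $i$ of $y_i$. So every path joins a vertex above $y_3$ to a vertex above $y_6$.

Extended by the last two links, these paths define a uniformly random matching between the vertices above $u$ and those above $v$. This matching is independent of the lift of $K_5$. Apply Theorem~\ref{Tham} to $K_5$ with an extra edge $uv$, taking $F$ to consist of that edge. Flexibility is shown by the weights $3/4$ on the triangle avoiding $u$ and $v$, and $1/4$ on the other edges of $K_5$. We find a.a.s.\ a Hamilton cycle through the whole matching, and hence a Hamilton cycle of $L_n(G)$. Therefore
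\[
\P\bigl(L_n(G)\text{ is hamiltonian}\bigr)=\P(\text{a valid $S$ exists})+o(1).
\]

A uniform permutation has no cycle inside a given $s$-set with probability $\prod_{i<s}\frac{n-i-1}{n-i}=1-s/n$, as we see by exposing its values on that set one at a time. Let $S$ be the cycle of $\pi_0$ through $1$, whose length is uniform on $[n]$. It is valid with probability tending to $\int_0^1t(1-t)\,dt=1/6$.

On the other hand, with probability tending to $(1-e^{-1})^2$, the permutation $\pi_1$ has a fixed point $i$ and $\pi_2$ has a fixed point $j$. A valid $S$ must contain $j$ but not $i$. This is impossible if $i$ and $j$ lie on the same cycle of $\pi_0$, which has conditional probability at least $1/2$.
\end{proof}

\section{Random pairings of segments}\label{Sseg}

Here we prove Theorem~\ref{Tseg}. The proof reduces the problem to a single pair of types, for which there is an exact formula.

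\begin{lemma}\label{Lone}
Let $\cT=\{a,\bar a\}$, $m_a=N\ge1$ and $m_{aa}=2r$. Then
\[
p(m)=\frac{4^r}{N\binom{2r}r}.
\]
In particular, $p(m)\le2/\sqrt N$, and $p(m)\sim\sqrt{\pi r}/N$ as $r\to\infty$.
\end{lemma}

\begin{proof}
There are $r$ segments with both ends of type $a$, another $r$ with both ends of type $\bar a$, and $N-2r$ mixed segments. If $r=0$, the pairing is a uniform permutation of the segments, and $p(m)=1/N$.

Let $r\ge1$. A given mixed segment is joined to itself with probability $1/N$. If it is not, then splicing it out leaves a uniform pairing with the same number of cycles. Removing all mixed segments in this way gives a factor $2r/N$.

What remains is the union of a fixed and a uniformly random perfect matching on $2r$ points. It is connected with probability $\prod_{i=2}^r\frac{2i-2}{2i-1}$. The formula follows, and the estimates are standard bounds on $\binom{2r}r$.
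\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tseg}]
We begin with (ii). From an end with type in $\cU$, reveal its partner and move to the opposite end of the partner's segment. Continue while the current type lies in $\cU$ and no cycle has closed. During the first $\eps n$ moves, the transition probabilities of the current type are within $O(\eps)+o(1)$ of those of $Q$. Each of these moves closes a cycle with conditional probability $O(1/n)$.

Since $Q$ is irreducible and $\cU\ne\cT$, the spectral radius of $Q_\cU$ is less than $1$. So for small fixed $\eps$ there is $q<1$ such that the exploration lasts $j\le\eps n$ moves with probability $O(q^j)$. Sum over the $O(n)$ starting ends. The expected number of cycles with $j\le\eps n$ segments is then $O(q^j)$, and a longer cycle exists with probability $O(nq^{\eps n})$.

For fixed lengths, the moment calculation of Lemma~\ref{Lcyc} applies. It shows that the numbers of cycles with $j$ segments are asymptotically independent and Poisson, with means $\tr(Q_\cU^j)/(2j)$. Hence the probability of no cycle tends to
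\[
\exp\Bigl(-\sum_{j\ge1}\frac{\tr Q_\cU^j}{2j}\Bigr)=\det(I-Q_\cU)^{1/2}.
\]

Next let $a\notin\cU$. Choose a uniformly random end of type $\bar a$, move to its opposite end, and explore as before. The sequence of types converges in law to the chain $Q$, started at $a$ and stopped at its next visit to $\cT\setminus\cU$. Two such explorations from independently chosen ends are asymptotically independent. By Chebyshev's inequality, $m'_{\bar ab}/n\to w_aQ'_{ab}$ in probability, where $Q'$ is the transition matrix of the chain observed only on $\cT\setminus\cU$. This defines $w'$, and $w_a'=w_a$. The matrix $Q'$ is irreducible, and $I-Q'$ is the Schur complement of $I-Q_\cU$ in $I-Q$.

The adjugate of $I-Q$ has constant columns, its rows are proportional to $(w_a)$, and its trace is $\detp(I-Q)$. So the principal minor of $I-Q$ that omits $a$ equals $\tau(w)w_a$. Schur's determinant formula for this minor, with $a\notin\cU$, gives $\tau(w)=\det(I-Q_\cU)\,\tau(w')$. This proves (ii).

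Finally, take $\cU=\cT\setminus\{a,\bar a\}$. Then
\[
p(m)=\E\bigl(\mathbf1[\text{no cycle is formed}]\,p(m')\bigr).
\]
As $m_a'=m_a$, Lemma~\ref{Lone} gives $p(m)\le2/\sqrt{m_a}$, without any assumption on $m$. Under the hypotheses of (i), the formula for the minor gives $\tau(w')=w'_{aa}/w_a^2>0$. So Lemma~\ref{Lone} shows that $\sqrt n\,p(m')\to\sqrt{\pi\tau(w')/2}$ in probability. By bounded convergence and (ii),
\[
\sqrt n\,p(m)\to\det(I-Q_\cU)^{1/2}\sqrt{\pi\tau(w')/2}=\sqrt{\pi\tau(w)/2}.\qedhere
\]
\end{proof}

\end{document}
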